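\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\alg}{\mathfrak{D}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\IS}{\mathsf{I\Sigma_1}}
\newcommand{\Rfn}{\mathsf{Rfn}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Brk}{\mathsf{Brk}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\seen}{{\downarrow}}

\title{Definable elements of provability algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

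\begin{document}

\begin{abstract}
The provability algebra of a theory $T$ is its Lindenbaum algebra equipped with the provability operator. Boolean combinations of the finitely iterated consistency statements are definable elements of this algebra. We show that there are no others when $T$ is a $\Sigma_1$-sound extension of $\IS$, such as $\PA$. In fact, every other element has infinitely many images under recursive automorphisms. In particular, some automorphisms move $\Sigma_1$ sentences. By contrast, each automorphism fixes all $\Sigma_1$ sentences modulo a single true $\Pi_1$ sentence. Our automorphisms are built by the self-referential technique that Visser, and later \L{}e\l{}yk and Walsh, used to produce descending sequences of reflection principles.
\end{abstract}

\maketitle

\section{Introduction}

The second incompleteness theorem can be read as a fact about an algebra. Take the sentences of a theory $T$ modulo provable equivalence, with the Boolean operations. Add the operator $\Box$ that sends $\varphi$ to the sentence ``$\varphi$ is provable in $T$.'' The result is the \emph{provability algebra} $\alg_T$, also called the Magari algebra or diagonalizable algebra of $T$. The consistency statement is the element $\neg\Box\bot$, and G\"odel's theorem says that this element is not the top one.

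So the consistency statement can be recognized from its position in the algebra alone. The same holds for every Boolean combination of $\bot,\Box\bot,\Box\Box\bot,\dots$. A sentence that is provably equivalent to such a combination is called \emph{letterless}. Many other sentences look just as canonical. The 1-consistency of $\PA$ is one, and so is the assertion that all of the sentences $\Box^k\bot$ are false. Can the algebra recognize these too?

\begin{question}\label{main-question}
Which elements of $\alg_T$ are first-order definable without parameters? Which elements are fixed by every automorphism?
\end{question}

One might expect a rich supply of definable elements, because provability algebras retain a great deal of information. The following results are from \cite{shav-note, shav-undec}; we assume that $\ZF$ is $\Sigma_1$-sound.

\begin{theorem}[Shavrukov]
The first-order theory of $\alg_\PA$ is undecidable. The algebras $\alg_\PA$ and $\alg_\ZF$ are not isomorphic, and they are not even elementarily equivalent.
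\end{theorem}

Kolmakov \cite{kolmakov} has strengthened the non-isomorphism theorem. In the other direction, Shavrukov \cite{shav-iso} constructed isomorphisms between the algebras of theories that are provably conservative over each other for Boolean combinations of $\Sigma_1$ sentences. That is the closest precedent for the present work. Beklemishev and Visser \cite{bv} survey the open problems in this area.

The obstacle to answering Question \ref{main-question} lies with the $\Sigma_1$ sentences, which include all elements of the form $\Box\varphi$. Matching sentences that have the same $\Sigma_1$ and $\Pi_1$ consequences cannot move these elements. We know of no earlier automorphism of $\alg_\PA$ that moves one, and of no earlier answer to Question \ref{main-question} for any $\Sigma_1$-sound theory.

\subsection{Guarded Constructions}

Our method comes from the study of descending sequences of theories. \L{}e\l{}yk and Walsh \cite[\S 3]{lw}, extending a technique of Visser, define such sequences by a self-referential construction with three parts.
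\begin{enumerate}
\item The construction follows an intended infinite course while a proof search runs in the background.
\item If the search succeeds, the construction switches to a finite course whose correctness can be verified.
\item An incompleteness argument, which uses that verification, shows that the search never succeeds in the standard model.
\end{enumerate}
For them the finite course is a finite iteration of reflection. For us it is a finite game. We build two translations of modal formulas into sentences. The intended course is for each translation to copy the theorems proved about the other. One search looks for a theorem that cannot safely be copied. A second search looks for a proof that the resulting automorphism fixes a given sentence. If either search succeeds, the translations stop copying and play the game. Determinacy then shows that success in the standard model is impossible.

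Two older ideas also enter. We enumerate sentences alternately on the two sides, as Pour-El and Kripke \cite{pk} do for Lindenbaum algebras. And we control provability by reacting to proofs as they appear, as Solovay \cite{solovay} and Shavrukov \cite{shav-sub} do.

\subsection{A Summary of the Main Results}

Throughout the paper, $T$ is a $\Sigma_1$-sound extension of $\IS$ with a primitive recursive set of axioms. Its language may be any primitive recursive language containing that of arithmetic. Our main theorem answers Question \ref{main-question} for all such theories.

\begin{theorem}\label{main}
The following are equivalent for every sentence $\varphi$:
\begin{enumerate}
\item $\varphi$ is letterless.
\item $\varphi$ is first-order definable in $\alg_T$ without parameters.
\item $\varphi$ is fixed by every automorphism of $\alg_T$.
\item $\varphi$ has only finitely many images under recursive automorphisms of $\alg_T$.
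\end{enumerate}
\end{theorem}

A consistent sentence that implies every $\neg\Box^k\bot$ is never letterless. So $\alg_\PA$ defines neither the 1-consistency of $\PA$ nor the consistency of $\ZF$. The second example also shows that some automorphism of $\alg_\PA$ moves a $\Sigma_1$ sentence.

We complement this positive result about automorphisms with a negative one.

\begin{theorem}\label{negative}
For every automorphism $e$ of $\alg_T$ there is a true $\Pi_1$ sentence $\pi$ such that $T+\pi\vdash e(\sigma)\leftrightarrow\sigma$ for all $\Sigma_1$ sentences $\sigma$.
\end{theorem}

So an automorphism can disturb the $\Sigma_1$ sentences only in models where a certain fruitless search has succeeded. In this sense the guard in our construction is unavoidable.

\subsection{Outline of the Paper}

In \S\ref{prelim} we reduce Theorem \ref{main} to three types of sentences. In \S\ref{game} we describe the game. In \S\ref{positive} we construct the automorphisms and prove Theorem \ref{main}. Theorem \ref{negative} is proved in \S\ref{neg-section}.

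\section{Preliminaries}\label{prelim}

\subsection{Conventions}

The words ``provable'' and ``consistent'' refer to $T$, and $\Diamond$ abbreviates $\neg\Box\neg$. We use the derivability conditions, L\"ob's theorem and provable $\Sigma_1$-completeness without comment; see \cite{bek, hp}. Proofs are identified with their codes. If $e$ is an automorphism of $\alg_T$, then $e(\varphi)$ denotes any sentence in the image of the class of $\varphi$. We call $e$ \emph{recursive} if such a sentence can be computed from $\varphi$.

\emph{Modal formulas} are built from $\bot$ and variables $p_0,p_1,\dots$ using $\to$ and $\Box$. We identify them with their codes, chosen so that proper subformulas have smaller codes. If $p_0$ is the only variable that may occur in $C$, then $C[\psi]$ is the sentence obtained by substituting $\psi$ for $p_0$ and reading $\Box$ as provability. The sentences $C[\psi]$ make up the subalgebra generated by $\psi$.

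\subsection{Heights and Local Reflection}

We put
\[\lambda_k:=\Box^k\bot,\qquad \eta_k:=\lambda_{k+1}\wedge\neg\lambda_k.\]
These symbols denote both modal formulas and the corresponding sentences. One reads $\eta_k$ as ``the height is $k$.'' We have $T\vdash\lambda_k\to\lambda_{k+1}$, and each $\lambda_k$ is false by $\Sigma_1$-soundness. L\"ob's theorem gives
\begin{equation}\label{lob}
T\vdash\Box\neg\eta_k\leftrightarrow\lambda_{k+1}.
\end{equation}
So each $\eta_k$ is consistent, and for every $\Sigma_1$ sentence $\sigma$,
\begin{equation}\label{down}
T\vdash\sigma\wedge\neg\lambda_{k+1}\to\Diamond(\sigma\wedge\eta_k).
\end{equation}

The \emph{local reflection schema} $\Rfn$ consists of all sentences $\Box\theta\to\theta$.

\begin{definition}
A sentence is \emph{high} if it is consistent with each $\neg\lambda_k$. It is \emph{reflective} if it is consistent with $T+\Rfn$.
\end{definition}

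Automorphisms preserve both properties. A finite disjunction of sentences that are not high is not high. Every true $\Pi_1$ sentence is reflective, because $T$ together with all true $\Pi_1$ sentences is consistent and proves $\Rfn$.

Let $\Fin$ be the $\Sigma_1$ sentence saying that $\lambda_x$ is provable for some $x$. It is false, and it follows from each $\eta_k$. By (\ref{down}), if $\sigma$ is a high $\Sigma_1$ sentence, then so is $\sigma\wedge\Fin$.

The next lemma is a variant of a standard fact about local reflection; compare \cite{bek}.

\begin{lemma}\label{chain}
Put $\chi_0:=\chi$ and $\chi_{k+1}:=\chi\wedge\Diamond\chi_k$. If every $\chi_k$ is consistent, then $\chi$ is reflective. In particular, every high $\Sigma_1$ sentence is reflective.
\end{lemma}

\begin{proof}
Suppose that $T\vdash\chi\to\bigvee_{m<N}(\Box\theta_m\wedge\neg\theta_m)$. In a transitive Kripke model, a formula $\Box q\wedge\neg q$ holds at no more than one position of a chain. So a disjunction of $N$ such formulas cannot hold at every position of a chain of length $N+1$. By the completeness and arithmetical soundness of the modal logic $\mathsf{K4}$, we get $T\vdash\neg\chi_N$.

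If $\chi$ is $\Sigma_1$, then $T\vdash\chi\to\Box\chi$. Induction on $k$ then gives $T\vdash\chi\wedge\neg\lambda_k\to\chi_k$, which proves the last statement.
\end{proof}

\subsection{Three Types of Sentences}

\begin{definition}\label{types}
Let $\psi$ be a sentence.
\begin{itemize}
\item $\psi$ has \emph{type A} if $\psi$ and $\neg\psi$ are both reflective.
\item $\psi$ has \emph{type B} if both of the following hold:
\begin{enumerate}
\item[(B1)] Whenever $C[\psi]$ is unprovable, $\Box C[\psi]$ is not high.
\item[(B2)] For infinitely many $k$ there is a $C$ such that $\eta_k\wedge C[\psi]$ and $\eta_k\wedge\neg C[\psi]$ are both consistent.
\end{enumerate}
\item $\psi$ has \emph{type C} if, for some $K$, the theory $T$ proves each of the following:
\begin{enumerate}
\item[(C1)] $\Box\psi\leftrightarrow\lambda_{K+1}$.
\item[(C2)] $\neg\psi\to\lambda_{K+1}$.
\item[(C3)] $\Box(\eta_K\to\neg\psi)\to\lambda_{K+1}$.
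\end{enumerate}
\end{itemize}
\end{definition}

For example, $\Fin$ has type A. Automorphisms preserve each of the conditions in this definition.

\begin{lemma}\label{trichotomy}
If $\varphi$ is not letterless, then the subalgebra $\mathfrak{A}$ generated by $\varphi$ contains a sentence of type A, B or C.
\end{lemma}

\begin{proof}
Assume that no element of $\mathfrak{A}$ has type A. If $\chi\in\mathfrak{A}$ is unprovable, then $\neg\Box\chi$ is a true $\Pi_1$ sentence, so it is reflective. Hence $\Box\chi$ is not reflective, and by Lemma \ref{chain} it is not high. Thus $\varphi$ satisfies (B1).

\begin{claim}
Every high $\chi\in\mathfrak{A}$ is reflective.
\end{claim}

Otherwise some $\chi_k$ is inconsistent, in the notation of Lemma \ref{chain}. So we may choose $k$ such that $\chi_k$ is high and $\chi_{k+1}$ is not, say $T\vdash\chi_{k+1}\to\lambda_m$. Then $T\vdash\chi_k\wedge\neg\lambda_m\to\Box\neg\chi_k$. So $\Box\neg\chi_k$ is high although $\neg\chi_k$ is unprovable. This contradicts (B1) and proves the claim.

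It follows that $\varphi$ and $\neg\varphi$ are not both high, so some $\neg\lambda_m$ decides $\varphi$. Call $k$ \emph{ambiguous} if $\eta_k$ fails to decide some element of $\mathfrak{A}$. Since $\varphi$ is not letterless, some $k<m$ is ambiguous. If infinitely many numbers are ambiguous, then $\varphi$ has type B.

Otherwise let $n$ be the largest ambiguous number, and choose $\chi\in\mathfrak{A}$ that is not decided by $\eta_n$. Let $\theta$ be either of the consistent sentences $\eta_n\wedge\chi$ and $\eta_n\wedge\neg\chi$.

\begin{claim}
There is a $K\geq n$ such that $T\vdash\Box\neg\theta\leftrightarrow\lambda_{K+1}$.
\end{claim}

By (B1) there is a least $K$ with $T\vdash\Box\neg\theta\to\lambda_{K+1}$. By (\ref{lob}) we have $T\vdash\lambda_{n+1}\to\Box\neg\theta$, so $K\geq n$. The sentence $\Box\neg\theta$ is consistent with $\eta_K$ by minimality, and hence with each $\eta_k$ for $k\leq K$ by (\ref{down}). If $n<k\leq K$, then $k$ is not ambiguous, so $T\vdash\eta_k\to\Box\neg\theta$. The claim follows.

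Of the two choices for $\theta$, take one whose $K$ is largest, and call the other $\theta'$. Put $\psi:=\neg\theta$. Then (C1) and (C2) are immediate. If $K>n$, then $\eta_K\to\theta$ is equivalent to $\neg\eta_K$, and (C3) follows from (\ref{lob}). If $K=n$, then $\eta_K\to\theta$ is equivalent to $\neg\theta'$, and (C3) follows from the claim for $\theta'$.
\end{proof}

\section{A Game of Assertions}\label{game}

Two players, $0$ and $1$, assert modal formulas. A formula $\Box C$ counts as true just in case $C$ has been asserted. The player who made the earliest false assertion loses. Everything in this section is primitive recursive and can be verified in $\IS$.

\subsection{The Endgame}

\begin{definition}
A \emph{record} is a finite sequence of \emph{entries} $(l,A)$, where $l\in\{0,1\}$ and $A$ is a modal formula. The entry $(l,A)$ \emph{belongs to} player $l$. We write $X(r)$ for the set of formulas of the entries of $r$. An \emph{$N$-record} is a record with $X(r)\subseteq[0,N)$.
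\end{definition}

Let $r$ be a record, $X$ a set of formulas, and $\varepsilon$ a finite binary string. In the \emph{endgame} for $(r,X,\varepsilon)$, the players extend $\varepsilon$ one bit at a time. Bit $m$ is the truth value of $p_m$, and it is chosen by player $m\bmod 2$. They stop when all variables of $r$ have values. The entries of $r$ are then evaluated, with $\Box C$ true iff $C\in X$. If some entry is false, then the player to whom the first false entry belongs loses, and the other player wins. Otherwise the endgame is a draw.

Let $W_l(r,X,\varepsilon)$ say that player $l$ has a winning strategy. This depends only on the members of $X$ that are subformulas of entries of $r$. The following are immediate.
\begin{enumerate}
\item[(W1)] $W_0(r,X,\varepsilon)$ and $W_1(r,X,\varepsilon)$ do not both hold.
\item[(W2)] If $W_l(r,X,\varepsilon)$ and $r'$ extends $r$, then $W_l(r',X,\varepsilon)$.
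\item[(W3)] If player $l$ chooses the next bit, then $W_l(r,X,\varepsilon)$ iff $W_l(r,X,\varepsilon b)$ for some bit $b$. Otherwise $W_l(r,X,\varepsilon)$ iff $W_l(r,X,\varepsilon b)$ for both bits $b$.
\end{enumerate}
We abbreviate $W_l(r,X(r),\emptyset)$ to $W_l(r)$.

\subsection{The Main Game}

The positions of the game $\game_N$ are the $N$-records. A \emph{move} by player $l$ appends an entry $(l,A)$, where $A<N$ has not yet been asserted. The players do not alternate, and neither is ever obliged to move.

\begin{definition}
Let $Q$ be a primitive recursive property of records. The following two notions are defined together, by recursion on the number of formulas below $N$ that have not been asserted.
\begin{enumerate}
\item $r$ is a \emph{$Q$-rest} for player $l$ if $Q(r)$ holds and player $l$ can maintain $Q$ from every record obtained from $r$ by one move of player $1-l$.
\item Player $l$ \emph{can maintain $Q$ from $r$} if zero or more moves of player $l$ lead from $r$ to a $Q$-rest for player $l$.
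\end{enumerate}
\end{definition}

\begin{lemma}\label{determinacy}
From every $N$-record $r$, either player $l$ can maintain $Q$ or player $1-l$ can maintain $\neg Q$.
\end{lemma}

\begin{proof}
We use induction on the number of unasserted formulas. Suppose that player $l$ cannot maintain $Q$ from $r$. Then player $l$ cannot maintain $Q$ after any single move of player $l$ either. So player $1-l$ can maintain $\neg Q$ after each such move. If $Q(r)$ fails, this says that $r$ is a $\neg Q$-rest for player $1-l$.

If $Q(r)$ holds, recall that $r$ is not a $Q$-rest for player $l$. So some move of player $1-l$ leads to a record from which player $l$ cannot maintain $Q$. Player $1-l$ can maintain $\neg Q$ from that record, and hence from $r$.
\end{proof}

\begin{definition}
In $\game_N$, a record is \emph{$l$-winning} if player $l$ can maintain $W_l$ from it. It is \emph{$l$-safe} if player $l$ can maintain $\neg W_{1-l}$ from it. It is \emph{drawn} if it is neither $0$-winning nor $1$-winning.
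\end{definition}

By Lemma \ref{determinacy}, every record is $l$-safe or $(1-l)$-winning. So a drawn record is both $0$-safe and $1$-safe.

\section{A Positive Result}\label{positive}

This section is devoted to the following proposition.

\begin{proposition}\label{move}
Let $\psi$ have type A, B or C. Let $F$ be a finite set of sentences, each an image of $\psi$ under some automorphism. Then there is a recursive automorphism $e$ such that $e(\psi)$ is not provably equivalent to any member of $F$.
\end{proposition}

Fix $\psi$, one of its types, and $F$. For type C, also fix the number $K$ from Definition \ref{types}.

The construction has two \emph{sides}, $0$ and $1$. Whenever $i$ is a side, we write $j$ for $1-i$. On side $i$, player $i$ speaks for $T$: the variables of player $i$ stand for arbitrary sentences, and the assertions of player $i$ come from actual proofs. Player $j$ is operated by the construction.

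\subsection{The Translations}

For each side $i$ we shall define the \emph{play} $R^i_0,R^i_1,\dots$, a sequence of records each extending the previous one. Let $\Rec^i(A)$ be the $\Sigma_1$ formula saying that $A\in X(R^i_t)$ for some $t$. Put
\[X^i:=\{A:\Rec^i(A)\},\qquad V^i_l(t,\varepsilon):\iff W_l(R^i_t,X^i,\varepsilon).\]
In $\IS$ every bounded part of $X^i$ has a code, so $V^i_l$ is expressible.

When player $j$ must choose the bit following $\varepsilon$, side $i$ uses the following \emph{choice rule}. Let $(t,l,b)$ be the lexicographically least triple such that $V^i_l(t,\varepsilon b)$. Choose $b$ if $l=j$, and choose $1-b$ if $l=i$. If there is no such triple, choose $1$. Note that if some triple exists, then $\IS$ finds the least one by a bounded search, using a code for the relevant part of $X^i$. Let $\Ch^i(\varepsilon)$ say that the rule chooses $1$.

\begin{definition}
Fix a primitive recursive list $\varphi_0,\varphi_1,\dots$ of all sentences, with $\varphi_0=\psi$. The translation $A\mapsto A^i$ commutes with $\bot$ and $\to$, and satisfies:
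\begin{align*}
(\Box C)^i&:=\Rec^i(C),\\
p^i_{2n+i}&:=\varphi_n,\\
p^i_m&:=\bigvee_{\varepsilon\in 2^m}\Big(\Ch^i(\varepsilon)\wedge\bigwedge_{n<m}(p^i_n)^{\varepsilon(n)}\Big)\qquad\text{if }m\equiv j\pmod 2.
\end{align*}
Here $\theta^1$ is $\theta$ and $\theta^0$ is $\neg\theta$ for the exponents $\varepsilon(n)$. We say that an entry $(l,A)$ \emph{fails on side $i$} if $\neg A^i$.
\end{definition}

In particular $p^0_0$ is $\psi$. The automorphism will send $A^0$ to $A^1$.

\subsection{The Common Record}

We define records $r_t$ and numbers $N_t$ by recursion on $t$, beginning with the empty record and $N_0=0$. Each $r_t$ will be drawn in $\game_{N_t}$. The recursion may stop at some stage $t+1$, leaving $r_{t+1}$ undefined. We call this a \emph{break}.

At a break, each side $i$ receives a \emph{plan}. This is a triple $(s,N,Q)$ such that:
\begin{enumerate}
\item $s$ extends $r_t$, and $N\geq N_t$;
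\item player $j$ can maintain $Q$ from $s$ in $\game_N$;
\item $Q$ implies $\neg W_i$.
\end{enumerate}
We call $N$ the \emph{bound} of the plan. Since $r_t$ is drawn, $(r_t,N_t,\neg W_i)$ is a plan. Side $i$ receives this plan unless we specify another.

The \emph{alarm} sounds at the least stage $a$ such that $r_a$ is defined and, for some $\psi'\in F$, the sentence $p^1_0\leftrightarrow\psi'$ has a proof $\leq a$.

We use two procedures for passing from stage $t$ to stage $t+1$.

\emph{An ordinary step.} Put $N:=N_t$ if the alarm has sounded by stage $t$, and $N:=t+1$ otherwise. Form a record $r$ by extending $r_t$ as follows. For each $A<N$ outside $X(r_t)$, in increasing order, append $(i,A)$ for the least $i$ such that $A^i$ has a proof $\leq t$, if there is such an $i$. If $r$ is drawn in $\game_N$, put $r_{t+1}:=r$ and $N_{t+1}:=N$. Otherwise there is a \emph{critical break with bound $N$}. Each side $i$ for which $r$ is $j$-winning then receives the plan $(r,N,W_j)$.

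\emph{A contest over $(G,k)$}, where $G$ is a modal formula and $k$ is a number. This is a break. Let $s$ be $r_t$ followed by the two entries $(0,G)$ and $(1,\lambda_k)$. Let $N$ be the least number $\geq N_t$ that exceeds $G$ and $\lambda_k$. If $s$ is $0$-safe in $\game_N$, then side $1$ receives the plan $(s,N,\neg W_1)$. Otherwise $s$ is $1$-winning, and side $0$ receives the plan $(s,N,W_1)$.

Until the alarm sounds, all steps are ordinary. So if it sounds at $a$, then $N_a=a$. What happens at stages $t\geq a$ depends on the type of $\psi$.

\emph{Type A.} There is a break at stage $a+1$. Consider the property
\[Q_A(r):\iff W_0(r)\ \text{ or }\ \neg W_1(r,X(r),\langle 1\rangle).\]
If player $0$ can maintain $Q_A$ from $r_a$ in $\game_a$, then side $1$ receives $(r_a,a,Q_A)$. Otherwise side $0$ receives $(r_a,a,\neg Q_A)$. These are plans, by Lemma \ref{determinacy}, (W1) and (W3).

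\emph{Type B.} Let $\xi(r)$ be the $\Sigma_1$ formula saying that there is a critical break or some $r_u$ properly extends $r$. Suppose that $\Fin$ has a witness $\leq t$. We attempt to compute a \emph{target} for stage $t$, in three steps.
\begin{enumerate}
\item Let $t_0\geq a$ be least such that $r_{t_0}=r_t$ and $\Fin$ has a witness $\leq t_0$.
\item Let $M\leq t_0$ be least such that $\xi(r_t)\to\lambda_M$ has a proof $\leq t_0$.
\item The target is the least pair $(k,C)$ with code $\leq t_0$ such that $k\geq M$, no variable other than $p_0$ occurs in $C$, and neither $\eta_k\to C[\psi]$ nor $\eta_k\to\neg C[\psi]$ has a proof $\leq t_0$.
\end{enumerate}
If the target $(k,C)$ exists and the sentence $\lambda_k$ has a proof $\leq t$, we hold a contest over $(\lambda_k\vee C,k)$. In all other cases we take an ordinary step.

\emph{Type C.} If the sentence $\lambda_K$ has a proof $\leq t$, we hold a contest over $(p_0,K)$. Otherwise we wait, putting $r_{t+1}:=r_t$ and $N_{t+1}:=N_t$.

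\subsection{The Plays}

As long as $r_t$ is defined, put $R^0_t:=R^1_t:=r_t$. Suppose that there is a break at stage $c$, and that side $i$ receives the plan $(s,N,Q)$. To \emph{reply} to a record is to extend it, by moves of player $j$ in $\game_N$, to the least available $Q$-rest for player $j$.

Let $R^i_c$ be the reply to $s$. For $t\geq c$, look for the least $A<N$ outside $X(R^i_t)$ such that $A^i$ has a proof $\leq t$. If there is one, append $(i,A)$ to $R^i_t$ and let $R^i_{t+1}$ be the reply. If there is none, put $R^i_{t+1}:=R^i_t$. The definition of a rest guarantees that replies always exist.

These definitions are circular, since the plays depend on proofs of sentences that mention the plays. To remove the circle, replace the codes of the five formulas $\Rec^0,\Rec^1,\Ch^0,\Ch^1,\xi$ by a parameter $z$. The translations, the common record and the plays are then primitive recursive in $z$ and their other arguments. The Diagonal Lemma supplies five formulas that, provably in $\IS$, satisfy their definitions when $z$ codes those very formulas. The formulas $\Rec^i$ and $\xi$ remain $\Sigma_1$.

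\subsection{Verifying the Construction}

\begin{remark}\label{formal}
Lemmas \ref{verdict} and \ref{contest} below assert that $T$ proves a statement for each choice of some finite data. The proofs in $T$ are constructed primitive recursively from the data, so $\IS$ verifies these lemmas. We may therefore use them when reasoning in $T$ about what $T$ proves, even if the data are nonstandard.
\end{remark}

\begin{lemma}\label{verdict}
For each record $r$ and side $i$, the theory $T$ proves the following for all $t$ with $R^i_t=r$.
\begin{enumerate}
\item[(a)] If $V^i_j(t,\emptyset)$, then some entry of $r$ fails on side $i$, and the first such entry belongs to player $i$.
\item[(b)] If $\neg V^i_i(t,\emptyset)$, then the first entry of $r$ that fails on side $i$, if there is one, belongs to player $i$.
\item[(c)] If $i=0$, and both $\psi$ and $V^0_1(t,\langle 1\rangle)$ hold, then the conclusion of \textup{(a)} holds.
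\end{enumerate}
\end{lemma}

\begin{proof}
Choose $n\geq 1$ larger than the index of every variable in $r$.

\emph{Reason in $T$:} Let $m<n$. Let $\varepsilon$ list the truth values of $p^i_0,\dots,p^i_{m-1}$, and let $b$ be the truth value of $p^i_m$.

\begin{claim}
$V^i_j(t,\varepsilon)$ implies $V^i_j(t,\varepsilon b)$, and $\neg V^i_i(t,\varepsilon)$ implies $\neg V^i_i(t,\varepsilon b)$.
\end{claim}

If player $i$ chooses bit $m$, this is (W3). Otherwise $b$ is given by the choice rule. If the rule finds no triple with first coordinate $\leq t$, then $V^i_j(t,\varepsilon)$ and $V^i_i(t,\varepsilon b)$ are both false, and we are done. So suppose that it finds $(u,l,b')$ with $u\leq t$. By (W2) we have $V^i_l(t,\varepsilon b')$. If $l=j$, then $b=b'$, and both conclusions hold by (W1). If $l=i$, then $b=1-b'$. In that case $V^i_i(t,\varepsilon b')$ holds and $V^i_j(t,\varepsilon b')$ does not, so both implications follow from (W3). This proves the claim.

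Now apply the claim repeatedly until all $n$ truth values are listed. Begin with the empty string for (a) and (b), and with $\langle 1\rangle$ for (c). Under the resulting assignment and the set $X^i$, the formula $A$ of an entry of $r$ is true iff $A^i$. The lemma follows from the definition of the endgame.
\end{proof}

\begin{lemma}\label{final}
$T$ proves the following. Suppose that there is a break and side $i$ receives the plan $(s,N,Q)$. Then the play on side $i$ reaches a final record $r$. We have $Q(r)$ and $X^i=X(r)$. Every $A<N$ with $\Box A^i$ belongs to $X^i$. Moreover, $\neg V^i_i(t,\emptyset)$ for all $t$.
\end{lemma}

\begin{proof}
At most $N$ moves are made after $s$, so by $\Sigma_1$ induction there is a final record $r$. It is a $Q$-rest. If $A<N$ were outside $X(r)$ and $A^i$ had a proof, then the play would change again. Finally, $Q(r)$ implies $\neg W_i(r)$, and the last statement follows by (W2).
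\end{proof}

Let $\Brk^i(A)$ be the $\Sigma_1$ formula saying that there is a break and the bound of the plan of side $i$ exceeds $A$. It implies $\Brk^i(C)$ for every subformula $C$ of $A$.

\begin{lemma}\label{honest}
$T$ proves that $\Box A^i$ holds for every entry $(i,A)$ of every record $R^i_t$.
\end{lemma}

\begin{proof}
\emph{Reason in $T$:} An entry $(i,A)$ is added on side $i$ only in response to a proof of $A^i$, with one exception. This is the entry $(0,G)$ or $(1,\lambda_k)$, when side $i$ starts from the record $s$ of a contest over $(G,k)$. In that case $\lambda_k$ has a proof. Also $\Brk^i(\lambda_k)$ holds, and so it has a proof.

We show $\Box(\lambda_m\to\lambda^i_m)$ by induction on $m\leq k$. This is trivial for $m=0$. Assume it for some $m<k$. Then $\Box(\lambda_{m+1}\to\Box\lambda^i_m)$. By Lemma \ref{final} and the provability of $\Brk^i(\lambda_k)$, we also have $\Box(\Box\lambda^i_m\to\Rec^i(\lambda_m))$. Since $\Rec^i(\lambda_m)$ is $\lambda^i_{m+1}$, the induction is complete.

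Hence $\Box\lambda^i_k$. This takes care of the entry $(1,\lambda_k)$. For type B it also takes care of $(0,G)$, because $G$ is $\lambda_k\vee C$. For type C, the sentence $G^0$ is $\psi$, and $\Box\psi$ follows from $\Box\lambda_K$ by (C1).
\end{proof}

The next lemma says that whatever has been asserted, by either player, really is provable.

\begin{lemma}\label{recorded}
For every $A$ and $i$, we have $T\vdash\Rec^i(A)\to\Box A^i$.
\end{lemma}

\begin{proof}
\emph{Reason in $T$:} Suppose that $A\in X(r)$, where $r=R^i_t$. The equation $R^i_t=r$ is provable.

\begin{claim}
$\Box\neg V^i_i(t,\emptyset)$.
\end{claim}

If there is a break, then this fact is provable, and the claim follows from Lemma \ref{final}. So suppose that there is no break. Then $r=r_t=R^j_t$, and this is provable. By Lemma \ref{honest}, it is also provable that no entry of $r$ belonging to player $j$ fails on side $j$.

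Now reason under $\Box$. If there is a break, then $\neg V^i_i(t,\emptyset)$ by Lemma \ref{final}. If there is none, then the two plays coincide, so $V^i_i(t,\emptyset)$ is equivalent to $V^j_i(t,\emptyset)$. The latter is false by Lemma \ref{verdict}(a), applied on side $j$. This proves the claim.

By Lemma \ref{honest}, it is provable that no entry of $r$ belonging to player $i$ fails on side $i$. By the claim and Lemma \ref{verdict}(b), it is provable that no entry of $r$ fails on side $i$ at all. In particular, $\Box A^i$.
\end{proof}

\begin{lemma}\label{genuine}
If no variable other than $p_0$ occurs in $C$, then
\[T\vdash\Brk^i(C)\to\big(C^i\leftrightarrow C[p^i_0]\big).\]
\end{lemma}

\begin{proof}
We use induction on $C$. Only the case $C=\Box D$ needs an argument. \emph{Reason in $T$:} Assume $\Brk^i(C)$. Lemmas \ref{final} and \ref{recorded} give $C^i\leftrightarrow\Box D^i$. The $\Sigma_1$ sentence $\Brk^i(D)$ is true, hence provable. So the induction hypothesis gives $\Box D^i\leftrightarrow\Box D[p^i_0]$.
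\end{proof}

We now determine what the special plans achieve. For a given starting record and bound, there are only finitely many possible final records. So Lemma \ref{verdict} can be applied to the final record by a finite case distinction.

\begin{lemma}\label{critical}
For each $N$, the theory $T+\Rfn$ proves that there is no critical break with bound $N$.
\end{lemma}

\begin{proof}
After such a break, some side $i$ has a plan with bound $N$ and property $W_j$. Its final record satisfies $W_j$. By Lemmas \ref{verdict}(a) and \ref{honest}, we get $\Box A^i\wedge\neg A^i$ for some $A<N$.
\end{proof}

\begin{lemma}\label{contest}
Let $s$ be a record $r$ followed by $(0,G)$ and $(1,\lambda_k)$, and let $N$ be a number. Then $T$ proves the following, under the assumption that $A^l$ holds for every entry $(l,A)$ of $r$.
\begin{enumerate}
\item[(a)] If side $1$ receives the plan $(s,N,\neg W_1)$, then $G^1$.
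\item[(b)] If side $0$ receives the plan $(s,N,W_1)$, then $\neg G^0$ or $\lambda^0_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the final record on the side in question. In case (a), the first entry that fails on side $1$, if there is one, belongs to player $1$ by Lemma \ref{verdict}(b). By assumption it is not in $r$. So it comes after $(0,G)$, and therefore $G^1$.

In case (b), there is a first entry that fails on side $0$, and it belongs to player $0$ by Lemma \ref{verdict}(a). It is not in $r$. So either it is $(0,G)$, or it comes after $(1,\lambda_k)$. These alternatives give $\neg G^0$ and $\lambda^0_k$ respectively.
\end{proof}

\subsection{The Alarm Never Sounds}

We begin with type C, where the argument is closest to Visser's.

\begin{lemma}\label{typeC}
For type C, the theory $T$ proves that if the alarm sounds, then $\lambda_{K+1}$.
\end{lemma}

\begin{proof}
\emph{Reason in $T$:} Suppose that the alarm sounds at $a$, on account of $\psi'\in F$. Let $s$ and $N$ be the record and bound of a contest over $(p_0,K)$ held from $r_a$. The following are then provable:
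\begin{enumerate}
\item $p^1_0\leftrightarrow\psi'$.
\item $A^l$, for each entry $(l,A)$ of $r_a$.
\item If $\lambda_{K+1}$, then this contest takes place.
\end{enumerate}
For (3), note that $\lambda_{K+1}$ says that $\lambda_K$ has a proof, and that the construction waits for such a proof.

Suppose first that $s$ is $0$-safe in $\game_N$. By Lemma \ref{contest}(a), the sentence $\lambda_{K+1}\to\psi'$ is provable. Recall that $\psi'$ also satisfies (C1) and (C2). So $\Box\psi'$ by (C2), and $\lambda_{K+1}$ by (C1).

Suppose instead that $s$ is not $0$-safe. By Lemmas \ref{contest}(b) and \ref{genuine}, the sentence $\lambda_{K+1}\to\neg\psi\vee\lambda_K$ is provable. Thus $\Box(\eta_K\to\neg\psi)$, and $\lambda_{K+1}$ follows by (C3).
\end{proof}

\begin{lemma}\label{quiet}
In the standard model, the alarm never sounds and there is no break.
\end{lemma}

\begin{proof}
A critical break in the standard model would be provable. This is impossible by Lemma \ref{critical}, since $T+\Rfn$ is consistent. Every other break is preceded by the alarm. So suppose that the alarm sounds at a standard stage $a$, with $T\vdash p^1_0\leftrightarrow\psi'$ and $\psi'\in F$. We derive a contradiction for each type.

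\begin{claim}
The type is not C.
\end{claim}

Otherwise Lemma \ref{typeC} gives $T\vdash\lambda_{K+1}$, contrary to $\Sigma_1$-soundness.

\begin{claim}
The type is not A.
\end{claim}

Suppose that side $1$ receives the plan $(r_a,a,Q_A)$. \emph{Reason in $T+\Rfn$:} Let $r$ be the final record on side $1$. If $W_0(r)$, then Lemmas \ref{verdict}(a) and \ref{honest} contradict reflection for some $A^1$ with $A<a$. So $W_0(r)$ fails, and by $Q_A(r)$ so does $W_1(r,X(r),\langle 1\rangle)$. By (W2) and (W3), any triple $(u,l,b)$ with $V^1_l(u,\langle b\rangle)$ must have $l=1$ and $b=0$. Hence the choice rule chooses $1$ for $p_0$. So $p^1_0$ holds, and therefore $\psi'$.

We have shown that $T+\Rfn\vdash\psi'$. But $\neg\psi'$ is reflective, because $\neg\psi$ is.

Suppose instead that side $0$ receives the plan $(r_a,a,\neg Q_A)$. Then $T$ proves that the final record $r$ on side $0$ satisfies $W_1(r,X(r),\langle 1\rangle)$. Lemmas \ref{verdict}(c) and \ref{honest} give $T+\Rfn\vdash\neg\psi$. But $\psi$ is reflective.

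\begin{claim}
The type is not B.
\end{claim}

Suppose that it is. Then $T$ proves that every $r_t$ with $t\geq a$ is an $a$-record that extends $r_a$ and repeats no formula. There are finitely many such records. Among them, let $r^*$ be a longest one for which the $\Sigma_1$ sentence
\[\rho:=\text{``some $r_t$ extends $r^*$''}\]
is high. There is such a record, since for $r_a$ this sentence is provable.

By maximality, the sentence ``some $r_t$ properly extends $r^*$'' is not high. The $\Sigma_1$ sentence ``there is a critical break'' is not high either, by Lemmas \ref{chain} and \ref{critical}, since $T$ proves that such a break would have bound $a$. So $\xi(r^*)$ is not high.

The sentence $\rho\wedge\Fin$ is high. Choose a model $\mathcal{M}$ of $T+\rho+\Fin+\{\neg\lambda_m:m\in\mathbb{N}\}$. Every sentence that is not high is false in $\mathcal{M}$. In particular $\xi(r^*)$ is false there. So the common record of $\mathcal{M}$ reaches $r^*$, and it stays there for as long as it is defined. There is no critical break, and no contest is held before $\Fin$ is witnessed. Hence there is a least $t_0\geq a$ in $\mathcal{M}$ such that $r_{t_0}=r^*$ and $\Fin$ has a witness $\leq t_0$. This $t_0$ is nonstandard, because $\Fin$ is false.

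Let us compute the target for stage $t_0$. The number $M$ exists and is standard, because $\xi(r^*)$ is not high. Now consider a standard sentence of the form $\eta_k\to C[\psi]$ or $\eta_k\to\neg C[\psi]$. If it is really provable, then it has a proof $\leq t_0$. If it is not, then by (B1) it has no proof in $\mathcal{M}$ at all. By (B2), the target is therefore a standard pair $(k,C)$ with $k\geq M$, such that neither of these two sentences is really provable.

Put $G:=\lambda_k\vee C$. Let $s$ and $N$ be the record and bound of a contest over $(G,k)$ held from $r^*$. Both are standard. According to $\mathcal{M}$, the following are provable:
\begin{enumerate}
\item $r_{t_0}=r^*$, and the target for stage $t_0$ is $(k,C)$.
\item $\xi(r^*)\to\lambda_M$.
\item $A^l$, for each entry $(l,A)$ of $r^*$.
\end{enumerate}

\emph{Reason under $\Box$ in $\mathcal{M}$:} Assume $\eta_k$. Then $\neg\lambda_M$, so $\neg\xi(r^*)$. Thus there is no critical break, and from stage $t_0$ onward the common record and the target remain unchanged until there is a break. Since $\lambda_k$ has a proof, the contest over $(G,k)$ takes place from $r^*$. Now apply Lemmas \ref{contest} and \ref{genuine}, recalling that $\neg\lambda_k$. If $s$ is $0$-safe in $\game_N$, we obtain $C[p^1_0]$, and hence $C[\psi']$. Otherwise we obtain $\neg C[\psi]$.

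Whether $s$ is $0$-safe is a standard primitive recursive fact. So $\mathcal{M}$ satisfies one of
\[\Box\big(\eta_k\to C[\psi']\big),\qquad\Box\big(\eta_k\to\neg C[\psi]\big).\]
The second sentence is not high, by (B1). Neither is the first, since it is the image of $\Box(\eta_k\to C[\psi])$ under an automorphism. This is a contradiction.
\end{proof}

\subsection{The Automorphism}

\begin{proof}[Proof of Proposition \ref{move}]
We first show that both translations respect $\Box$.

\begin{claim}
For every $A$ and $i$, we have $T\vdash(\Box A)^i\leftrightarrow\Box A^i$.
\end{claim}

One direction is Lemma \ref{recorded}. For the other, Lemma \ref{quiet} shows that $T$ proves that $r_{A+1}$ is defined and that the alarm has not sounded by stage $A+1$.

\emph{Reason in $T$:} Assume $\Box A^i$. We have $N_t>A$ whenever $t>A$ and $r_t$ is defined. If there is a break, then the bound of side $i$ exceeds $A$, and $\Rec^i(A)$ follows from Lemma \ref{final}. Suppose that there is no break. Then every step is ordinary. This is clear for types A and B. For type C, the alarm would lead to a break by Lemma \ref{typeC}. So $A$ enters the common record once the proof of $A^i$ is found, and again $\Rec^i(A)$. This proves the claim.

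\begin{claim}
For every $A$, we have $T\vdash A^0$ iff $T\vdash A^1$.
\end{claim}

Suppose that $T\vdash A^i$. In the standard model every step is ordinary and $N_t=t$, so $A\in X(r_t)$ for some $t$. Thus $\Rec^j(A)$ is a true $\Sigma_1$ sentence, and $T\vdash\Box A^j$ by Lemma \ref{recorded}. By $\Sigma_1$-soundness, $T\vdash A^j$. This proves the claim.

Now define $e(A^0):=A^1$. Applying the second claim to formulas $A\leftrightarrow B$, we see that $e$ is well defined and injective on equivalence classes. It is total and onto, because each $\varphi_n$ is both $p^0_{2n}$ and $p^1_{2n+1}$. It commutes with the Boolean operations by the definition of the translations, and with $\Box$ by the first claim. It is recursive, since $e(\varphi_n)=p^1_{2n}$.

Finally, $e(\psi)=p^1_0$. If this sentence were provably equivalent to a member of $F$, then the alarm would sound in the standard model, contrary to Lemma \ref{quiet}.
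\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A letterless sentence is the value of a closed term, so (1) implies (2). Clearly (2) implies (3), and (3) implies (4).

Suppose that $\varphi$ satisfies (4) but is not letterless. By Lemma \ref{trichotomy}, some $\psi=C[\varphi]$ has type A, B or C. Every automorphism $e$ sends $\psi$ to $C[e(\varphi)]$. So $\psi$ also has only finitely many images under recursive automorphisms. Taking $F$ to be a set of representatives for these images, we contradict Proposition \ref{move}.
\end{proof}

\section{A Negative Result}\label{neg-section}

The two plays in \S\ref{positive} agree unless there is a break. So our automorphisms fix all elements $\Box\varphi$ modulo the true $\Pi_1$ sentence saying that there is no break. We now show that something similar holds for every automorphism, recursive or not.

Let $\sigma\seen t$ say that the $\Sigma_1$ sentence $\sigma$ is verified within $t$ steps. This relation is primitive recursive and provably monotone in $t$, and $\IS\vdash\sigma\leftrightarrow\exists t\,\sigma\seen t$ for each $\sigma$. Let $\sigma_n$ be the $\Sigma_1$ sentence with code $n$, or $\bot$ if there is none.

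The first step is to encode all of the $\sigma_n$ in a single sentence. We use the Friedman--Goldfarb--Harrington argument (see \cite{visser}) at each height. Indexing by heights is a device from Shavrukov's non-isomorphism proof \cite{shav-note}.

\begin{lemma}\label{code}
There is a sentence $\alpha$ such that, for every $n$,
\[T\vdash\Box(\eta_n\to\alpha)\leftrightarrow\sigma_n\vee\lambda_{n+1}.\]
\end{lemma}

\begin{proof}
By the Diagonal Lemma, let $\alpha$ say that there is a least $x$ for which $\lambda_x$ is provable, and that this $x$ satisfies
\[S(x):=\exists t\,\big(\sigma_x\seen t\wedge\text{``$\eta_x\to\alpha$ has no proof $\leq t$''}\big).\]
Then $T\vdash\eta_n\to(\alpha\leftrightarrow S(n))$ for each $n$.

\emph{Reason in $T$:} If $\lambda_{n+1}$, then $\Box(\eta_n\to\alpha)$ by (\ref{lob}). If $\sigma_n$, then either $\Box(\eta_n\to\alpha)$ or $S(n)$. But $S(n)$ implies $\Box S(n)$, which again gives $\Box(\eta_n\to\alpha)$.

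Conversely, suppose that $y$ is a proof of $\eta_n\to\alpha$ and that $\sigma_n$ is false. The facts that $y$ is such a proof and that $\neg\,\sigma_n\seen y$ are provable, and together they refute $S(n)$. So $\Box(\eta_n\to\neg\alpha)$. Hence $\Box\neg\eta_n$, and $\lambda_{n+1}$ follows by (\ref{lob}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
Fix a sentence representing $e(\alpha)$. For a $\Sigma_1$ sentence $\sigma$ with code $n$, put
\[\sigma^*:=\Box(\eta_n\to e(\alpha)).\]
The map $\sigma\mapsto\sigma^*$ is primitive recursive. By Lemma \ref{code}, $\sigma^*$ represents $e(\sigma\vee\lambda_{n+1})$. So $T\vdash e(\sigma)\to\sigma^*$. Moreover, if $\sigma^*$ is true, then it is provable. In that case $\sigma\vee\lambda_{n+1}$ is provable, and $\sigma$ is true by $\Sigma_1$-soundness.

\begin{claim}
There is a false $\Sigma_1$ sentence $\gamma$ such that $T\vdash e(\sigma)\to\sigma\vee\gamma$ for every $\Sigma_1$ sentence $\sigma$.
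\end{claim}

The Diagonal Lemma gives $\Sigma_1$ sentences $\tau_\sigma$, primitive recursively in $\sigma$, such that
\[\IS\vdash\tau_\sigma\leftrightarrow\exists t\,\big(\sigma\seen t\wedge\forall u<t\;\neg\,\tau^*_\sigma\seen u\big).\]
Consider the $\Sigma_1$ sentence
\[\beta:=\exists\sigma\,\exists t\,\big(\tau^*_\sigma\seen t\wedge\neg\,\sigma\seen t\big).\]
If $\sigma$ and $t$ witnessed $\beta$, then $\tau^*_\sigma$ would be true and $\tau_\sigma$ would be false. So $\beta$ is false.

For each $\sigma$, the definitions show that $T$ proves both $\sigma\to\tau_\sigma\vee\beta$ and $\tau^*_\sigma\to\sigma\vee\beta$. Applying $e$ to the first implication gives $T\vdash e(\sigma)\to\tau^*_\sigma\vee\beta^*$. So $\gamma:=\beta\vee\beta^*$ proves the claim.

Apply the claim to $e^{-1}$ as well. This gives a false $\Sigma_1$ sentence $\delta$ such that $T\vdash e^{-1}(\sigma)\to\sigma\vee\delta$ for every $\Sigma_1$ sentence $\sigma$. Applying $e$, we obtain $T\vdash\sigma\to e(\sigma)\vee\delta^*$. The sentence $\pi:=\neg\gamma\wedge\neg\delta^*$ is as required.
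\end{proof}

\begin{thebibliography}{99}

\bibitem{bek}
L.~D. Beklemishev.
Reflection principles and provability algebras in formal arithmetic.
\emph{Russian Mathematical Surveys}, 60(2):197--268, 2005.

\bibitem{bv}
L.~D. Beklemishev and A.~Visser.
Problems in the logic of provability.
In \emph{Mathematical Problems from Applied Logic I}, pages 77--136. Springer, 2006.

\bibitem{hp}
P.~H\'ajek and P.~Pudl\'ak.
\emph{Metamathematics of First-Order Arithmetic}.
Springer, 1993.

\bibitem{kolmakov}
E.~A. Kolmakov.
On Shavrukov's non-isomorphism theorem for diagonalizable algebras.
\emph{The Review of Symbolic Logic}, 17(1):206--243, 2024.

\bibitem{lw}
M.~\L{}e\l{}yk and J.~Walsh.
Descending sequences in reflection hierarchies.
arXiv preprint, December 2025.

\bibitem{pk}
M.~B. Pour-El and S.~Kripke.
Deduction-preserving ``recursive isomorphisms'' between theories.
\emph{Fundamenta Mathematicae}, 61:141--163, 1967.

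\bibitem{shav-note}
V.~Yu. Shavrukov.
A note on the diagonalizable algebras of PA and ZF.
\emph{Annals of Pure and Applied Logic}, 61:161--173, 1993.

\bibitem{shav-sub}
V.~Yu. Shavrukov.
Subalgebras of diagonalizable algebras of theories containing arithmetic.
\emph{Dissertationes Mathematicae}, 323, 1993.

\bibitem{shav-iso}
V.~Yu. Shavrukov.
Isomorphisms of diagonalizable algebras.
\emph{Theoria}, 63(3):210--221, 1997.

\bibitem{shav-undec}
V.~Yu. Shavrukov.
Undecidability in diagonalizable algebras.
\emph{The Journal of Symbolic Logic}, 62(1):79--116, 1997.

\bibitem{solovay}
R.~M. Solovay.
Provability interpretations of modal logic.
\emph{Israel Journal of Mathematics}, 25:287--304, 1976.

\bibitem{visser}
A.~Visser.
Faith \& falsity.
\emph{Annals of Pure and Applied Logic}, 131:103--131, 2005.

\end{thebibliography}

\end{document}
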